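\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\cd}{cd}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ph}{\varphi}

\begin{document}
\title[Cohomological dimension and extensions of $F$-modules]{Cohomological dimension in characteristic $p$ and extensions of $F$-modules}
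\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal in an arbitrary Noetherian ring $A$ of characteristic $p>0$. We prove that the cohomological dimension of $I$, if positive, is one less than the top degree of the \'etale cohomology of $\Fp$ with supports in $V(I)$, and that the top group is infinite. We also determine the \'etale $p$-cohomological dimension of every quasi-projective variety over an uncountable algebraically closed field of characteristic $p$. Hochster proved that $\Hom$ between $F$-finite $F$-modules is finite, and Ma found examples in which $\Ext^1$ is infinite. Over regular affine algebras and power series rings, with finite or algebraically closed ground field, we determine exactly which pairs have all their $\Ext$ groups finite.
\end{abstract}
\maketitle

\section{Introduction}

Two results on Lyubeznik's $F$-modules are the starting point of this work.

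\begin{theorem}[{\it cf.} Theorem 5.1 in \cite{Ho}]\label{hochster}
If $M$ and $N$ are $F_R$-finite $F_R$-modules over a regular ring $R$ of characteristic $p>0$, then $\Hom_{F_R}(M,N)$ is a finite set.
\end{theorem}

\begin{theorem}[{\it cf.} Theorem 4.5 and Example 4.8 in \cite{Ma}]\label{ma}
Let $(R,\m,k)$ be a regular local ring of characteristic $p>0$ and dimension $d\geq1$, and let $\ph$ be the Frobenius action on $E=H^d_\m(R)$. Then $\Ext^1_{F_R}(R,E)=E/(1-\ph)E$ is nonzero, and it is infinite if $k$ is infinite.
\end{theorem}

By the Artin--Schreier sequence, the group in Theorem \ref{ma} is the \'etale cohomology group $H^{d+1}_{\{\m\}}(\Spec R,\Fp)$. Our first result says that the same thing happens for every ideal in every Noetherian ring of characteristic $p$. Write $\cd(A,I)=\sup\{i: H^i_I(A)\neq0\}$. Cohomology with coefficients in $\Fp$ always means \'etale cohomology.

\begin{theorem}\label{main-rings}
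Let $A$ be a Noetherian ring of characteristic $p>0$, let $I$ be an ideal, and let $Z=V(I)$.
\begin{enumerate}
\item If $c=\cd(A,I)\geq1$, then $H^{c+1}_Z(\Spec A,\Fp)$ is infinite, and $H^i_Z(\Spec A,\Fp)=0$ for $i>c+1$.
\item If $A$ is regular and $i\geq1$, then $H^i_I(A)=0$ if and only if $H^{i+1}_Z(\Spec A,\Fp)$ is finite.
\end{enumerate}
\end{theorem}

For regular $A$, there are topological and Frobenius-theoretic descriptions of $\cd(A,I)$ in the work of Ogus \cite{Og}, Hartshorne--Speiser \cite{HS} and Lyubeznik \cite{Ly06}; see \cite{BBLSZ} for an account in terms of perverse sheaves. Over singular rings local cohomology behaves much worse, and its support need not even be closed \cite{BM}. Part (1) requires no hypothesis on the singularities of $A$, and neither excellence nor $F$-finiteness.

The second result is global. For a Noetherian scheme $X$ of characteristic $p$, let $\cd X$ be its cohomological dimension for quasi-coherent sheaves, and let $\cd_pX$ be its cohomological dimension for \'etale sheaves of $\Fp$-vector spaces. One has
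\begin{equation}\label{sga}
\cd X\leq\cd_pX\leq\cd X+1.
\end{equation}
The first inequality holds because quasi-coherent sheaves have the same Zariski and \'etale cohomology. The second is \cite[Exp.~X, Th\'eor\`eme 5.1]{SGA4}. We decide which value occurs, and obtain a converse to the vanishing of mod $p$ cohomology of affine varieties above degree one.

\begin{theorem}\label{main-varieties}
Let $X$ be a nonempty quasi-projective scheme over an uncountable algebraically closed field of characteristic $p>0$, and let $c=\cd X$.
\begin{enumerate}
\item If $H^c(X,\mathcal F)$ is finite-dimensional for every coherent sheaf $\mathcal F$, then $\cd_pX=c$.
\item Otherwise $\cd_pX=c+1$, and $H^{c+1}(X,\mathcal G)$ is infinite for some constructible $\Fp$-sheaf $\mathcal G$.
\end{enumerate}
In particular, $X$ is affine if and only if $\cd_pX\leq1$ and $X$ contains no complete curve.
\end{theorem}

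The third result answers the question left open by Theorems \ref{hochster} and \ref{ma}: for which pairs of modules does Hochster's finiteness extend to all $\Ext$ groups?

\begin{theorem}\label{main-ext}
Let $M$ and $N$ be $F_R$-finite $F_R$-modules over a regular ring $R$ of characteristic $p>0$, and write $\Supp M=V(J)$.
\begin{enumerate}
\item Suppose that $R$ is finitely generated over an $F$-finite field and that $\Supp M$ has no isolated points. Put $t=\inf\{i:H^i_J(N)\neq0\}$. Then $\Ext^i_{F_R}(M,N)=0$ for $i<t$. If $t<\infty$, this group is finite for $i=t$ and infinite for $i=t+1$. Thus the $\Ext$ groups are all finite only when they are all zero.
\item Suppose that $R=k[[x_1,\dots,x_d]]$, with $k$ finite or algebraically closed. Then all the groups $\Ext^i_{F_R}(M,N)$ are finite if and only if all the $R$-modules $\Tor_i^R(R/J,N)$ are finitely generated.
\end{enumerate}
\end{theorem}

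In case (2) we also compute the last degree in which $\Ext$ is infinite (Theorem \ref{last}). Isolated points are treated in Remark \ref{isolated}. The closest earlier results that we know are those of \cite[Section 4]{Ma}, where it is also shown that $\Ext^1_{F_R}(M,N)$ is finite if $R$ is local with separably closed residue field and $M$ is supported at the closed point. The failure of finiteness for constructible $\Fp$-sheaves is noted in \cite[Section 5.3]{Ba}.

Two questions are not settled here. We do not decide the finiteness of $\Ext$ in every intermediate degree, and we do not know whether Theorem \ref{main-varieties}(2) holds over countable fields.

Section 2 collects what we need about Frobenius actions over singular rings. Section 3 constructs Frobenius-invariant additive maps with infinite image and proves Theorems \ref{main-rings} and \ref{main-varieties}. Section 4 proves Theorem \ref{main-ext} and ends with examples.

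\section{Preliminaries}

Commutative rings are Noetherian of characteristic $p>0$. We write $F(-)$ for base change along Frobenius and $F_*$ for restriction of scalars. A ring $A$ is {\it $F$-finite} if $F_*A$ is a finitely generated $A$-module.

A {\it Frobenius module} over $A$ is a module $W$ with an additive endomorphism $\ph$ satisfying $\ph(aw)=a^p\ph(w)$. Tensor products carry the diagonal action. We denote the kernel and cokernel of $1-\ph$ by $W^\ph$ and $W_\ph$. An exact sequence $0\to W'\to W\to W''\to0$ gives an exact sequence
\begin{equation}\label{snake}
0\to W'^{\ph}\to W^\ph\to W''^{\ph}\to W'_\ph\to W_\ph\to W''_\ph\to0.
\end{equation}

We use two standard facts. First, a finite-dimensional Frobenius module over an algebraically closed field $k$ is the direct sum of a part on which $\ph$ is nilpotent and copies of $(k,a\mapsto a^p)$. In particular, $1-\ph$ is surjective on it and has finite kernel. Second, if $W$ has finite length over a local ring $(A,\m)$ and $\ph$ is injective, then $\m W=0$, because $\ph^e(\m W)=0$ for large $e$.

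\begin{definition}
A Frobenius module $H$ is {\it unit} if the map $F(H)\to H$, $a\otimes h\mapsto a\ph(h)$, is bijective. A {\it root} of a unit module $H$ is a finitely generated submodule $H_0$ such that the submodules $H_e=A\ph^e(H_0)$ form an increasing chain with union $H$.
\end{definition}

A unit module has a root as soon as finitely many elements $h_i$ generate it under $A$ and $\ph$. Indeed, since $H=A\ph(H)$, the elements $\ph^j(h_i)$ with $0\leq j\leq m$ generate a root for large $m$. Unit modules with a root are preserved by base change. A unit module that is finitely generated over $A$ is projective: each of its Fitting ideals equals its own Frobenius power, and so is generated by an idempotent.

Over a regular ring $R$, unit modules are Lyubeznik's $F_R$-modules, and those having a root are the $F_R$-finite ones. The latter are stable under $F_R$-submodules, quotients and local cohomology, and they have finite Bass numbers and finitely many associated primes \cite[Section 2]{Ly97}. If $M_0$ is a root of $M$, the structure isomorphism $\theta:M\to F(M)$ restricts to an injection $\beta:M_0\to F(M_0)$, and $\Supp M_0=\Supp M$. The category of $F_R$-modules has enough injectives \cite[Theorem 3.1]{Ho}. When $R$ is $F$-finite, each $F_R$-finite module has a root that is minimal under inclusion, by the main theorem of \cite{Bl}.

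\begin{theorem}[Gruson, {\it cf.} Theorem 4.1 in \cite{Va}]\label{gruson}
Let $X$ be a finitely generated faithful $A$-module. Every finitely generated $A$-module has a finite filtration whose factors are quotients of finite direct sums of copies of $X$. In particular, if $Q$ is any $A$-module with $Q\otimes_AX=0$, then $Q=0$.
\end{theorem}

\begin{definition}
A {\it generated complex} over $A$ is a complex $K=\varinjlim_eF^e(K_0)$, where $K_0$ is a bounded complex of finitely generated projective modules and the transition maps are $F^e(\beta)$ for a chain map $\beta:K_0\to F(K_0)$.
\end{definition}

Such a $K$ is a bounded complex of flat unit modules, and any base change of $K$ is again a generated complex.

\begin{example}\label{complexes}
(1) The \v Cech complex $\bigotimes_i(A\to A_{x_i})$ is generated by $\bigotimes_i(A\xrightarrow{x_i}A)$, with $\beta=\bigotimes_i(1,x_i^{p-1})$. It computes local cohomology with its usual Frobenius action. Deleting the term of degree zero and shifting gives a generated complex that computes $H^*(U,\cO_U)$, where $U$ is the complement of $V(x_1,\dots,x_n)$.

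(2) Let $R$ be regular and let $N_0$ be a root of an $F_R$-module $N$. Lift $N_0\to F(N_0)$ to a finite projective resolution $K_0$ of $N_0$. As $F$ is exact, the resulting generated complex is a resolution of $N$ by flat $F_R$-modules.
\end{example}

Over a singular ring the cohomology of a generated complex need not be unit. The next lemma isolates a degree in which it is.

\begin{lemma}\label{top}
Let $K$ be a generated complex over $A$, and suppose that $H^i(K)$ is a finitely generated $A$-module for all $i>a$. Then $H=H^a(K)$ is a unit module with a root, and the natural map $H\otimes_AX\to H^a(K\otimes_AX)$ is bijective for every $A$-module $X$.
\end{lemma}

\begin{proof}
Suppose that $H^i(K)$ is projective for all $i>b$. Then in the derived category
\[
K\simeq\tau^{\leq b}K\oplus\bigoplus_{i>b}H^i(K)[-i],
\]
so $H^b(K)\otimes X\cong H^b(K\otimes X)$ for all $X$. Taking $X=F_*A$ shows that $H^b(K)$ is unit. If $b>a$ it is also finitely generated, hence projective. Descending induction on $b$ therefore proves everything except the existence of a root.

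The decomposition for $b=a$ gives a morphism $K\to H[-a]$ inducing the identity on $H^a$. Since $K_0$ is a perfect complex, the composite $K_0\to K\to H[-a]$ factors through $H'[-a]$ for some finitely generated submodule $H'\subseteq H$. Derived base change along the $e$-th Frobenius shows that the image of $H^a(F^e(K_0))$ in $H$ lies in $A\ph^e(H')$. These images exhaust $H$, so $H'$ generates $H$ under $A$ and $\ph$.
\end{proof}

\section{\'Etale and coherent cohomological dimension}

This section proves Theorems \ref{main-rings} and \ref{main-varieties}. To show that $H_\ph$ is infinite, we construct an additive map $\Lambda$ on $H$ that has infinite image and satisfies $\Lambda\ph=\Lambda$. The construction uses a left inverse of $\ph$, in the manner of Fontaine's operator $\psi$ on $(\ph,\Gamma)$-modules.

Until Corollary \ref{descent}, $D$ is an $F$-finite domain with fraction field $L$, and $H$ is a unit $D$-module with root $H_0$. An additive map $\sigma:X\to X'$ of $D$-modules is {\it $p^{-n}$-linear} if $\sigma(a^{p^n}x)=a\sigma(x)$. Because $H$ is unit, the rule $h\otimes x\mapsto\ph^n(h)\otimes x$ identifies $H\otimes F^n_*X$ with $F^n_*(H\otimes X)$. Hence $\sigma$ induces a $p^{-n}$-linear map
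\[
\sigma_H:H\otimes X\to H\otimes X',\qquad \ph^n(h)\otimes x\mapsto h\otimes\sigma(x).
\]
Since $H_{e+n}=D\ph^n(H_e)$, we have for all $e\geq0$
\begin{equation}\label{contract}
\sigma_H\bigl(\text{image of }H_{e+n}\otimes X\bigr)\subseteq\text{image of }H_e\otimes X'.
\end{equation}

\begin{lemma}\label{lattice}
Let $X$ be a finitely generated torsion-free Frobenius module over $D$ with $\ph$ injective, and put $V=X\otimes L$. There are a $p^{-1}$-linear map $\psi:V\to V$ and a nonzero $a\in D$ such that $\psi\ph=\mathrm{id}$ and $\psi(a^{-2}X)\subseteq a^{-2}X$.
\end{lemma}

\begin{proof}
The map $\ph:V\to F_*V$ is an injection of $L$-vector spaces, so it has a left inverse $\psi$. As $F_*X$ is finitely generated, $a\psi(X)\subseteq X$ for some $a\neq0$. Then
$\psi(a^{-2}X)\subseteq\psi(a^{-p}X)=a^{-1}\psi(X)\subseteq a^{-2}X$.
\end{proof}

The next lemma is related to the theorem of Hochster and Jeffries \cite{HJ} that a nonzero module $H^n_{(x_1,\dots,x_n)}(D)$ is faithful. We need a statement about the successive quotients of the chain $H_e$.

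\begin{lemma}\label{growth}
Suppose that $H$ is not finitely generated over $D$, and let $0\neq u\in D$. Then $uH_{e+1}\not\subseteq H_e$ for infinitely many $e$.
\end{lemma}

\begin{proof}
Assume that $uH_{e+1}\subseteq H_e$ for all $e\geq e_0$. We show that $H=H_0$. Take $\psi$ and $a$ from Lemma \ref{lattice} for $X=D$.

Let $h\in H_j$, and choose $n\geq e_0$ with $p^n\geq j$. Since $u^jH_{n+j}\subseteq H_n$, we have $\ph^n(uh)=u^{p^n}\ph^n(h)\in H_n$. Apply $\sigma_H$ for $\sigma=a^2\psi^n:D\to D$. As $\sigma(1)=a^2$, (\ref{contract}) gives $a^2uh\in H_0$. Thus $wH\subseteq H_0$, where $w=a^2u$.

Now consider the nonzero submodules $\fa_n=\psi^n(wD)$ of $a^{-2}D$. They satisfy
\[
\fa_n=\psi^{n+1}(w^pD^p)\subseteq\psi^{n+1}(w^2D)\subseteq\fa_{n+1}.
\]
This chain stabilizes, so for some $n$ we have $\psi^n(w^2D)=\psi^n(wD)=:\fa$. Let $\sigma$ now denote $\psi^n:wD\to\fa$. Given $h\in H$ and $z\in\fa$, write $z=\sigma(wx)$ with $x\in wD$. In $H\otimes\fa$ we have
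\[
h\otimes z=\sigma_H(\ph^n(h)\otimes wx)=\sigma_H(w\ph^n(h)\otimes x).
\]
Since $w\ph^n(h)\in H_0\subseteq H_n$, this element lies in the image of $H_0\otimes\fa$, by (\ref{contract}). Therefore $(H/H_0)\otimes\fa=0$. The module $\fa$ is finitely generated and faithful, so $H=H_0$ by Theorem \ref{gruson}.
\end{proof}

\begin{proposition}\label{lambda}
Suppose that $H$ is not finitely generated over $D$, and let $h_1,\dots,h_s$ generate $H_0$. Let $X\neq0$ and $V$ be as in Lemma \ref{lattice}. Then $X\not\subseteq\ph(V)$. For any $y\in X\setminus\ph(V)$ and any nonzero $b\in D$, there is an additive map $\Lambda:H\otimes X\to H/H_0$ such that:
\begin{enumerate}
\item $\Lambda\ph=\Lambda$;
\item $\Lambda$ vanishes on every element killed by $b$;
\item $\Lambda$ takes infinitely many values on the elements $\ph^e(h_i)\otimes y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each $H_e$ has $s$ generators, so $H$ would be finite-dimensional if $D$ were a field. Hence $D$ is not a field, $L$ has a nontrivial discrete valuation, and $L\neq L^p$. It follows that $\dim_LF_*V>\dim_LV$, so $\ph(V)$ is a proper subspace of $F_*V$. As $X$ spans $F_*V$, we get $X\not\subseteq\ph(V)$.

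Take $\psi$ and $X'=a^{-2}X$ from Lemma \ref{lattice}. Choose a $p^{-1}$-linear map $\rho':V\to L$ with $\rho'\ph=0$ and $\rho'(y)\neq0$. After clearing denominators we may assume that $\rho'(X')\subseteq D$. Put $\rho=b\rho'$. Let $\iota:H\otimes X\to H\otimes X'$ be the natural map, and define
\[
\Lambda(z)=\sum_{n\geq0}\rho_H\psi_H^n(\iota z)\pmod{H_0}.
\]
To see that the sum is finite, let $G_e$ be the image of $H_e\otimes X'$ in $H\otimes X'$. By (\ref{contract}), $\psi_H(G_{e+1})\subseteq G_e$ and $\rho_H(G_{e+1})\subseteq H_e$. The $G_e$ increase and exhaust $H\otimes X'$, so all but finitely many terms lie in $H_0$.

The identities $\psi\ph=\mathrm{id}$ and $\rho\ph=0$ give $\psi_H\iota\ph=\iota$ and $\rho_H\iota\ph=0$. This proves (1). The $n$-th term of the sum equals $\rho'_H\psi_H^n(\iota(b^{p^{n+1}}z))$, which proves (2).

For (3), let $e\geq1$ and $z=\ph^{e+1}(h_i)\otimes y$. The term with $n=0$ is $\rho(y)\ph^e(h_i)$, and all the other terms lie in $H_{e-1}$. By Lemma \ref{growth}, for infinitely many $e$ there is an $i$ with $\rho(y)\ph^e(h_i)\notin H_{e-1}$. For such $e$ and $i$, the value $\Lambda(z)$ lies in $H_e/H_0$ but not in $H_{e-1}/H_0$. Values belonging to different $e$ are therefore distinct.
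\end{proof}

The explicit elements in (3) let us pass to rings that are not $F$-finite.

\begin{corollary}\label{descent}
Let $A$ be any Noetherian ring of characteristic $p$, and let $W$ be a unit $A$-module with a root. Suppose that every element of $W$ is killed by a power of $x\in A$. If there is a map from $A$ to a normal $F$-finite domain $D$ such that $xD\neq0$ and $W\otimes_AD\neq0$, then $W_\ph$ is infinite.
\end{corollary}

\begin{proof}
The unit module $H=W\otimes_AD$ is nonzero and torsion. So it is not projective, and hence not finitely generated. It has a root generated by elements $h_i$ coming from $W$.

The image of $x$ is a nonzero nonunit of $D$, so it has positive valuation at some prime of height one. We can thus write it as $y^{p^r}$ with $y\in L\setminus L^p$, and $y\in D$ by normality. Apply Proposition \ref{lambda} with $X=D$, this $y$, and $b=1$. Then
\[
\Lambda(x\ph^{e+r}(h_i))=\Lambda(\ph^r(y\ph^e(h_i)))=\Lambda(y\ph^e(h_i)).
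\]
The elements $x\ph^{e+r}(h_i)$ come from $W$. So the composite $W\to H\to H/H_0$ has infinite image, and it factors through $W_\ph$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-rings}]
The Artin--Schreier sequence gives exact sequences
\begin{equation}\label{AS}
0\to H^i_I(A)_\ph\to H^{i+1}_Z(\Spec A,\Fp)\to H^{i+1}_I(A)^\ph\to0.
\end{equation}
For each prime $P$ there is a flat local map $A_P\to B$ such that $B$ is a complete Noetherian local ring with maximal ideal $PB$ and algebraically closed residue field \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}. Such a ring $B$ is $F$-finite, and it is regular if $A_P$ is.

(1) The vanishing follows from (\ref{AS}). It remains to show that $W_\ph$ is infinite for $W=H^c_I(A)$. By Lemma \ref{top}, $W$ is unit with a root, and $W\otimes_AX=H^c_I(X)$ for all $X$. Choose $P\in\Supp W$ and $B$ as above, so that $W\otimes B\neq0$. A prime filtration of $B$ gives a prime $Q$ with $W\otimes B/Q\neq0$. The normalization $D$ of $B/Q$ is a finite faithful $B/Q$-module, so $H^c_I(D)=W\otimes D\neq0$ by Theorem \ref{gruson}. Since $c\geq1$, some $x\in I$ has nonzero image in $D$. Corollary \ref{descent} applies.

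(2) The group $H^{i+1}_I(A)^\ph=\Hom_{F_A}(A,H^{i+1}_I(A))$ is finite by Theorem \ref{hochster}. So the middle term of (\ref{AS}) is finite if $H^i_I(A)=0$. Suppose that $W=H^i_I(A)\neq0$. It is unit with a root. Choose $P\in\Supp W$. The corresponding ring $B$ is a regular domain with $W\otimes B=H^i_I(B)\neq0$, so $IB\neq0$. Corollary \ref{descent} applies with $D=B$.
\end{proof}

\begin{corollary}\label{quasiaffine}
Let $U$ be an open subscheme of a Noetherian affine scheme of characteristic $p$. If $U$ is not affine, then $H^{\cd U+1}(U,\Fp)$ is infinite and $\cd_pU=\cd U+1$. Hence $U$ is affine if and only if $H^i(U,\Fp)$ is finite for all $i\geq2$.
\end{corollary}

\begin{proof}
Write $U=\Spec A\setminus Z$ with $Z=V(I)$. If $U$ is not affine, then $\cd U\geq1$ by Serre's criterion, and $\cd(A,I)=\cd U+1$. Affine schemes have no $\Fp$-cohomology in degrees at least $2$, so $H^i(U,\Fp)\cong H^{i+1}_Z(\Spec A,\Fp)$ for $i\geq2$. Now use Theorem \ref{main-rings} and (\ref{sga}).
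\end{proof}

\begin{remark}
Neither $\ell$-adic nor singular cohomology can determine $\cd U$ in this way. If $I=(x_1,\dots,x_n)$, the affine scheme defined over $A$ by $\sum x_iu_i=1$ is an affine-space bundle over $U$, and those theories do not distinguish it from $U$.
\end{remark}

On a variety that is not quasi-affine we must choose a suitable coefficient sheaf. We will take the fixed points of a generic Frobenius action on a negative line bundle. The following lemma, a form of Amitsur's counting trick, takes the place of Proposition \ref{lambda}.

\begin{lemma}\label{amitsur}
Let $k$ be an uncountable perfect field, and let $W$ be a Frobenius module of countable dimension over $k$. If the elements $\ph^e(v)$ span an infinite-dimensional subspace for some $v\in W$, then $W_\ph$ is infinite.
\end{lemma}

\begin{proof}
Regard $W$ as a left module over the skew polynomial ring $k\{F\}$, in which $Fa=a^pF$. The element $v$ generates a free submodule. Every left ideal of the domain $k\{F\}$ is principal, so divisible modules are injective. This applies to the division ring $k((F))$ of skew Laurent series. Hence there is a $k\{F\}$-linear map $\mu:W\to k((F))$ with $\mu(v)=1$.

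Suppose that $W_\ph$ is finite. Then for uncountably many $a\in k$ there is $w_a\in W$ with $(1-\ph)w_a=av$. Infinitely many of the $w_a$ lie in a single finite-dimensional subspace, and among these we may select infinitely many whose indices $a$ are linearly independent over $\Fp$. But
\[
\mu(w_a)=(1-F)^{-1}a=\sum_{n\geq0}a^{p^n}F^n,
\]
and these series are linearly independent over $k$, by the nonvanishing of the Moore determinant. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-varieties}]
Let $k$ be the ground field.

(1) This is the usual Artin--Schreier argument. By (\ref{sga}), the functor $H^{c+1}(X,-)$ is right exact on $\Fp$-sheaves, and it commutes with direct sums. So it is enough to show that it vanishes on $f_!\Fp$, where $f:X'\to X$ is \'etale and $X'$ is affine. By Zariski's main theorem, $f=\pi j$ with $j$ an open immersion and $\pi$ finite. Let $\mathcal I$ be an ideal sheaf defining the complement of the image of $j$. The sequence
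\[
0\to f_!\Fp\to\pi_*\mathcal I\xrightarrow{1-\ph}\pi_*\mathcal I\to0
\]
is exact on the \'etale site. Thus $H^{c+1}(X,f_!\Fp)=H^c(X,\pi_*\mathcal I)_\ph$, which is zero because $H^c(X,\pi_*\mathcal I)$ is finite-dimensional.

(2) The scheme $X$ is obtained by base change from $X_0=\Proj S\setminus V_+(I)$, where $S$ is a graded quotient of $k_0[x_1,\dots,x_n]$, the ideal $I\subseteq S_+$ is homogeneous, and $k_0$ is a countable algebraically closed subfield of $k$. Put
\[
T=H^c(\Spec S\setminus V(I),\cO)=\bigoplus_{m\in\mathbb Z}T_m,\qquad T_m=H^c(X_0,\cO(m)).
\]
By Example \ref{complexes} and Lemma \ref{top}, finitely many homogeneous elements generate $T$ under $S$ and $\ph$. The functor $H^c$ is right exact on quasi-coherent sheaves, so $T_{m+1}=S_1T_m$ for all $m$. For the same reason $T_{-\ell}$ is infinite-dimensional for all large $\ell$, since any coherent sheaf on $X$ is a quotient of a finite sum of copies of $\cO(-\ell)$ for all large $\ell$.

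Fix such an $\ell\geq n$ for which the chosen generators have degrees at least $-\ell$. They lie in $SV$ for some finite-dimensional subspace $V\subseteq T_{-\ell}$. Consequently
\begin{equation}\label{span}
T_{-\ell}=\sum_{e\geq0}S_{(p^e-1)\ell}\,\ph^e(V).
\end{equation}

For each monomial $g$ of degree $(p-1)\ell$, let $\ph_g=g\ph$, an operator on $T_{-\ell}$. For a word $w=(g_1,\dots,g_e)$ put
\[
\ph_w=\ph_{g_1}\cdots\ph_{g_e}=g_1g_2^p\cdots g_e^{p^{e-1}}\ph^e.
\]
Every monomial of degree $(p^e-1)\ell$ occurs here. To see this for $e\geq1$, write it as $rs^p$ with all exponents of $r$ less than $p$. Then $\deg r\leq(p-1)\ell$ and $\deg r\equiv(p-1)\ell\pmod p$. Moving $p$-th powers from $s^p$ to $r$, we can arrange $\deg r=(p-1)\ell$, and then induction applies to $s$. By (\ref{span}), the elements $\ph_w(v)$ with $v\in V$ span $T_{-\ell}$.

Choose elements $\lambda_g\in k$ that are algebraically independent over $k_0$, and give $\cO_X(-\ell)$ the Frobenius action $\Phi(u)=(\sum_g\lambda_gg)u^p$. In $H^c(X,\cO(-\ell))=k\otimes_{k_0}T_{-\ell}$ we have, for $v\in V$,
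\[
\Phi^e(v)=\sum_{w=(g_1,\dots,g_e)}\lambda_{g_1}\lambda_{g_2}^p\cdots\lambda_{g_e}^{p^{e-1}}\otimes\ph_w(v).
\]
The coefficients are distinct monomials in the $\lambda_g$, by the uniqueness of expansions in base $p$. Suppose that the elements $\Phi^e(v)$, for $v\in V$ and $e\geq0$, spanned a finite-dimensional space. They would lie in $k\otimes T'$ for a finite-dimensional $T'\subseteq T_{-\ell}$, and then $T'$ would contain every $\ph_w(v)$. This is impossible.

Hence Lemma \ref{amitsur} applies to some element of a basis of $V$, and $1-\Phi$ has infinite cokernel on $H^c(X,\cO(-\ell))$. On the total space of $\cO_X(-\ell)$ the map $1-\Phi$ is \'etale and surjective. Its kernel is therefore a constructible $\Fp$-sheaf $\mathcal G$, and $H^{c+1}(X,\mathcal G)$ is that cokernel. With (\ref{sga}), this proves (2).

Finally, suppose that $\cd_pX\leq1$. By (\ref{sga}) and (2), $H^1(X,\mathcal F)$ is finite-dimensional for every coherent $\mathcal F$. Goodman and Hartshorne \cite{GH} proved that such an $X$ is affine if it contains no complete curve. The converse follows from (\ref{sga}).
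\end{proof}

\section{Finiteness and non-finiteness of $\Ext^i_{F_R}$}

In this section $R$ is an $F$-finite regular ring, and $M$ and $N$ are $F_R$-finite $F_R$-modules. We fix a minimal root $\beta:M_0\to F(M_0)$ of $M$ and write $\Supp M=V(J)$. For any $F_R$-module $(W,\theta)$, the module $\Hom_R(M_0,W)$ is a Frobenius module under
\[
\ph(\alpha)=\theta^{-1}\circ F(\alpha)\circ\beta,
\]
and $\Hom_R(M_0,W)^\ph=\Hom_{F_R}(M,W)$.

We begin with a consequence of the two-step resolution of Emerton--Kisin \cite[Lemma 1.8.1]{EK} and Ma \cite[Lemma 3.1 and Theorem 3.6]{Ma}. We include the argument because we need the Frobenius actions explicitly.

\begin{lemma}\label{les}
Injective $F_R$-modules are injective over $R$, so the modules $T^i=\Ext^i_R(M_0,N)$ inherit Frobenius actions. There are exact sequences
\[
0\to(T^{i-1})_\ph\to\Ext^i_{F_R}(M,N)\to(T^i)^\ph\to0.
\]
\end{lemma}

\begin{proof}
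The $R$-module $F_*R$ is finite projective, and $\Hom_R(F_*R,R)$ is an invertible $F_*R$-module. So $F$ has the exact left adjoint
\[
G(X)=F_*X\otimes_{F_*R}\Hom_R(F_*R,R).
\]
Let $\mathcal C$ be the category of $R$-modules $X$ equipped with a map $X\to F(X)$, or equivalently a map $G(X)\to X$. The inclusion of $F_R$-modules in $\mathcal C$ has the exact left adjoint $X\mapsto\varinjlim F^e(X)$. The forgetful functor from $\mathcal C$ to $R$-modules has the exact left adjoint $X\mapsto\bigoplus_{e\geq0}G^e(X)$. Hence an injective $F_R$-module $W$ is injective both in $\mathcal C$ and over $R$.

Let $\gamma:G(M_0)\to M_0$ correspond to $\beta$. There is an exact sequence in $\mathcal C$
\[
0\to\bigoplus_{e\geq0}G^{e+1}(M_0)\to\bigoplus_{e\geq0}G^e(M_0)\to M_0\to0,
\]
whose first map is the inclusion minus $G^e(\gamma)$ on the $e$-th summand. Applying $\Hom_{\mathcal C}(-,W)$ and using $\Hom_R(G(M_0),W)\cong\Hom_R(M_0,W)$ gives
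\[
0\to\Hom_{F_R}(M,W)\to\Hom_R(M_0,W)\xrightarrow{1-\ph}\Hom_R(M_0,W)\to0.
\]
Apply this to the terms of an injective resolution of $N$ and take cohomology.
\end{proof}

\begin{theorem}\label{first}
Let $t=\inf\{i:H^i_J(N)\neq0\}$. Then $\Ext^i_{F_R}(M,N)=0$ for $i<t$. Suppose that $t<\infty$, and put $W=H^t_J(N)$. Then $\Ext^t_{F_R}(M,N)$ is finite. Moreover, $\Ext^{t+1}_{F_R}(M,N)$ is infinite if some $P\in\Ass W$ satisfies one of the following:
\begin{enumerate}
\item $P$ is not minimal in $\Supp M$;
\item some element of $R/P$ has negative value under a discrete valuation of the fraction field of $R/P$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Q^\bullet$ be an injective resolution of the $F_R$-module $N$. Then $\Gamma_JQ^\bullet$ is a complex of $F_R$-modules that are injective over $R$, and $\Hom_R(M_0,Q^\bullet)=\Hom_R(M_0,\Gamma_JQ^\bullet)$. Hence $T^i=0$ for $i<t$, and $T^t=\Hom_R(M_0,W)$ as Frobenius modules. Lemma \ref{les} and Theorem \ref{hochster} give the first two assertions. For the last one we must show that $(T^t)_\ph$ is infinite.

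Replacing $P$ by a larger associated prime puts us in case (1), so we may assume that $P$ is maximal in $\Ass W$. Then $W'=\Gamma_PW$ is an $F_R$-finite submodule with $\Ass W'=\{P\}$. Put $H=\Hom_R(M_0,W')$. The group $(T^t/H)^\ph$ embeds in the finite group $\Hom_{F_R}(M,W/W')$. By (\ref{snake}), it is enough to show that $H_\ph$ is infinite.

For any $R$-submodule $Y\subseteq W'$ and any $\alpha\in H$, we claim that
\begin{equation}\label{strict}
\ph(\alpha)(M_0)\subseteq R\ph(Y)\quad\Longleftrightarrow\quad\alpha(M_0)\subseteq Y.
\end{equation}
Since $F$ is exact, the left side says that $\beta(M_0)\subseteq F(\alpha^{-1}Y)$. This makes $\alpha^{-1}Y$ a root of $M$, so it equals $M_0$ by minimality. The other implication is clear. Taking $Y=0$ shows that $\ph$ is injective on $H$.

{\it Case 1: $P$ is not minimal in $\Supp M$.} Let $W_0$ be a root of $W'$, and put $W_e=R\ph^e(W_0)\cong F^e(W_0)$. Filter $H$ by the submodules $G_e=\Hom_R(M_0,W_e)$. By (\ref{strict}), $\ph$ induces injections
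\begin{equation}\label{graded}
G_e/G_{e-1}\to F_*(G_{e+1}/G_e)\qquad(e\geq1).
\end{equation}

Infinitely many of these are not surjective. Otherwise, after localizing at $P$, the finite lengths of the quotients $G_e/G_{e-1}$ would eventually be non-increasing, and the length of $(G_e)_P$ would be $O(e)$. But $(W_0)_P$ contains a copy of the residue field of $R_P$, so $(W_e)_P$ contains a copy of the Gorenstein Artinian ring $R_P/P^{[p^e]}R_P$. Hence the length of $(G_e)_P$ is at least that of $(M_0/P^{[p^e]}M_0)_P$. This is at least $p^e$, because $(M_0)_P$ has positive dimension.

For each $e$ such that (\ref{graded}) is not surjective, choose $\alpha_e\in G_{e+1}$ whose class is not in the image. Suppose that $\alpha_e-\alpha_{e'}=(1-\ph)\alpha$ with $e'<e$. If $\alpha\in G_j\setminus G_{j-1}$ for some $j>e$, then $(1-\ph)\alpha\notin G_j$ by the injectivity of (\ref{graded}), which is impossible. So $\alpha\in G_e$ and $\alpha_e\equiv-\ph(\alpha)$ modulo $G_e$, contrary to the choice of $\alpha_e$. Thus the $\alpha_e$ are distinct in $H_\ph$.

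{\it Case 2: $P$ is minimal in $\Supp M$ and satisfies (2).} The Frobenius module $H_P$ is nonzero, it has finite length because the Bass numbers of $W'$ are finite, and $\ph$ is injective on it. So it is a finite-dimensional vector space over the fraction field $L$ of $R/P$, and $\ph$ is not nilpotent on $H_P\otimes_L\overline L$. Projecting onto a summand $\overline L$, we obtain a nonzero map of Frobenius modules $H\to L'$, where $L'$ is a finite extension of $L$. Let $H'$ be its image. It is enough to show that $H'_\ph$ is infinite.

Extend the valuation in (2) to a discrete valuation $v$ of $L'$ with values in $\mathbb Z$, and put
\[
\Sigma=\{-v(h):h\in H',\ v(h)<0\}.
\]
As $H'$ is a nonzero $R/P$-module, $\Sigma$ contains an infinite arithmetic progression. Each element of $\Sigma$ is a power of $p$ times an element of $\Sigma\setminus p\Sigma$, so the latter set is infinite. For $s\in\Sigma\setminus p\Sigma$ choose $h_s\in H'$ with $v(h_s)=-s$. If $s>s'$, then $v(h_s-h_{s'})=-s$. On the other hand, for $h\in H'$ the value $v(h-h^p)$ is either nonnegative or in $-p\Sigma$. So the $h_s$ are distinct in $H'_\ph$.
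\end{proof}

\begin{proof}[Proof of Theorem \ref{main-ext}(1)]
By Theorem \ref{first}, we only need to check one of its two conditions for a prime $P\in\Ass H^t_J(N)$. If (1) fails, then $P$ is minimal in $\Supp M$, so it is not a maximal ideal. Then $R/P$ contains an element transcendental over the ground field. That element has a pole along a prime divisor of a normal projective model, so (2) holds.
\end{proof}

\begin{remark}\label{isolated}
Suppose that $M$ is supported at finitely many closed points whose residue fields are finite or algebraically closed. Then each $T^i$ has finite length, and all the groups $\Ext^i_{F_R}(M,N)$ are finite by Lemma \ref{les}. In general, the part of $M$ supported at isolated points is a direct summand. So over a finite or algebraically closed ground field, Theorem \ref{main-ext}(1) decides for every pair $M,N$ whether all the $\Ext$ groups are finite.
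\end{remark}

Over a power series ring, condition (2) of Theorem \ref{first} can fail. There we work from the top degree, using Proposition \ref{lambda}.

Choose a finite projective resolution $P_\bullet$ of $M_0$ and lift $\beta$ to it. The formula $\ph(\alpha)=F(\alpha)\circ\beta$ makes $C=\Hom_R(P_\bullet,R)$ a complex of Frobenius modules. Put
\[
Y_j=H^j(C)=\Ext^j_R(M_0,R),\qquad X_j=Y_j\Big/\bigcup_m\ker\ph^m.
\]
The union stabilizes, and $\ph$ is injective on $X_j$. For a finitely generated $R$-module $X$ define
\[
\tau(X)=\inf\{i:\Tor_i^R(X,N)\text{ is not finitely generated}\}\in\mathbb N\cup\{\infty\}.
\]

\begin{lemma}\label{supports}
\begin{enumerate}
\item If $\Supp X\subseteq\Supp X'$, then $\tau(X)\geq\tau(X')$. Hence $\tau(X)$ is the minimum of $\tau(R/P)$ over the minimal primes $P$ of $X$.
\item $\bigcup_j\Supp X_j=\Supp M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $b$ be the least value of $\tau$ on modules supported in $\Supp X'$, and suppose that $b<\tau(X')$. For an exact sequence $0\to Y\to(X')^r\to X\to0$, both $\Tor_b(X',N)$ and $\Tor_{b-1}(Y,N)$ are finitely generated, so $\Tor_b(X,N)$ is too. Apply Theorem \ref{gruson} over $R/\operatorname{Ann}X'$. It shows that every finitely generated module supported in $\Supp X'$ has a finite filtration by such quotients $X$. This contradicts the choice of $b$.

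(2) The left side is a closed subset of $\Supp M_0=\Supp M$. Let $P$ be a minimal prime of $M_0$, of height $h$. The functor $\Ext^h_{R_P}(-,R_P)$ is exact and faithful on modules of finite length, and it commutes with $F$. Since $\beta$ is injective, $(Y_h)_P$ is nonzero and is generated by the image of $\ph$. So $\ph$ is not nilpotent on it, and $P\in\Supp X_h$.
\end{proof}

\begin{theorem}\label{last}
Let $R=k[[x_1,\dots,x_d]]$ with $k$ finite or algebraically closed, and put
\[
n=\max_j\,\bigl(j-\tau(X_j)\bigr)\in\mathbb Z\cup\{-\infty\}.
\]
Then $\Ext^i_{F_R}(M,N)$ is finite for $i>n+1$. If $n\neq-\infty$, then $\Ext^{n+1}_{F_R}(M,N)$ is infinite.
\end{theorem}

\begin{proof}
Call a Frobenius module $W$ {\it small} if $\ph^m(W)$ lies in a finitely generated submodule for some $m$. Small modules are closed under Frobenius submodules, quotients and extensions. If $W$ is small, then $W^\ph$ and $W_\ph$ are finite. Indeed, by (\ref{snake}) we may replace $W$ by $R\ph^m(W)$ and assume that it is finitely generated. Then $1-\ph$ is bijective on $\m W$ by completeness, and it has finite kernel and cokernel on $W/\m W$.

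Let $K$ be the generated complex resolving $N$ from Example \ref{complexes}. For any $F_R$-module $W$ we have $\Hom_R(P_\bullet,W)=W\otimes C$, compatibly with $\ph$. Comparing $K$ and an injective resolution with $N$ gives $T^i=H^i(K\otimes C)$ as Frobenius modules. The canonical filtration of $C$ now yields a spectral sequence of Frobenius modules
\[
E_2^{a,j}=H^a(K\otimes Y_j)=\Tor^R_{-a}(Y_j,N)\Longrightarrow T^{a+j},
\]
with differentials $E_r^{a,j}\to E_r^{a+r,j-r+1}$. A power of $\ph$ kills the kernel of $Y_j\to X_j$, so $E_2^{a,j}$ is small whenever $a>-\tau(X_j)$. In particular, $T^i$ is small for $i>n$, and Lemma \ref{les} gives the first assertion.

Suppose that $n\neq-\infty$. We must show that $(T^n)_\ph$ is infinite. Let $j$ be the largest index with $j-\tau(X_j)=n$, and put $a=n-j$. Let $T'\subseteq T^n$ be the image of $H^n(K\otimes\tau^{\leq j}C)$. The quotient $T^n/T'$ is filtered by the modules $E_\infty^{n-j',j'}$ with $j'>j$, so it is small. Also $T'$ surjects onto $E_\infty^{a,j}$. By (\ref{snake}), it suffices to show that $(E_\infty^{a,j})_\ph$ is infinite.

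Write $E_\infty^{a,j}=Z/B$ with $B\subseteq Z\subseteq E_2^{a,j}$. The outgoing differentials land in total degree $n+1$, so $E_2^{a,j}/Z$ is small.

By Lemma \ref{supports}, $X_j$ has a minimal prime $P$ with $\tau(R/P)=-a$. For $j'>j$ we have $P\notin\Supp X_{j'}$, since otherwise $j'-\tau(X_{j'})\geq j'+a>n$. So $Y_{j'}$ is killed by an operator $b\ph^m$ with $b\notin P$, and the same holds for each $E_2^{a',j'}$. The property of being killed by some such operator passes to subquotients and extensions. The module $B$ is filtered by subquotients of these terms, hence
\begin{equation}\label{boundaries}
b\ph^m(B)=0\quad\text{for some }b\notin P\text{ and some }m.
\end{equation}

Put $D=R/P$, and let $X$ be the image of $X_j$ in $(X_j)_P$. The latter module has finite length and injective $\ph$, so $P$ kills it. Thus $X$ is a nonzero torsion-free $D$-module with injective $\ph$. By Lemma \ref{top} applied to $K\otimes D$, the module $H=H^a(K\otimes D)$ is unit with a root, and $H^a(K\otimes X)=H\otimes_DX$. By the choice of $P$, the module $H$ is not finitely generated.

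The kernel $Y'$ of $Y_j\to X$ is an extension of a submodule of $X_j$ by a module killed by a power of $\ph$. So $H^{a+1}(K\otimes Y')$ is small, by Lemma \ref{supports}. It follows that $E_2^{a,j}\to H\otimes X$ has small cokernel, and therefore so does $Z\to H\otimes X$.

Let $\Lambda$ be given by Proposition \ref{lambda} for $H$, $X$ and the image of $b$ in $D$. The map $Z_\ph\to(H\otimes X)_\ph$ has finite cokernel, so $\Lambda$ takes infinitely many values on the image of $Z$. By (\ref{boundaries}) and the identity $\Lambda=\Lambda\ph^m$, it vanishes on the image of $B$. Hence $(Z/B)_\ph$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-ext}(2)]
By Theorem \ref{last}, all the $\Ext$ groups are finite exactly when $\tau(X_j)=\infty$ for every $j$. By Lemma \ref{supports}, this is equivalent to $\tau(R/J)=\infty$.
\end{proof}

We close with three examples.

\begin{example}
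Let $R$ be a regular ring that is finitely generated over a finite or algebraically closed field, and let $M$ and $N$ be simple $F_R$-finite modules. Each has a single associated prime. By Theorem \ref{main-ext}(1) and Remark \ref{isolated}, $\Ext^1_{F_R}(M,N)$ is infinite if and only if $\Supp N\subseteq\Supp M$ and $\dim\Supp M>0$.
\end{example}

\begin{example}
Let $(R,\m,k)$ be an $F$-finite regular local ring, and let $E=H^{\dim R}_\m(R)$. By Theorem \ref{first}(1), $\Ext^1_{F_R}(M,E)$ is infinite for every $F_R$-finite $M$ with $\dim\Supp M>0$, even when $k$ is finite. The case $M=R$ is the group in Theorem \ref{ma}.
\end{example}

\begin{example}
Let $R=k[[x_1,\dots,x_d]]$ with $k$ algebraically closed. Ma proved that the category of all $F_R$-modules has global dimension $d+1$, using a module that is not $F_R$-finite \cite[Theorem 3.7]{Ma}. Such a module is needed. For $F_R$-finite $M$ and $N$ we have $T^{d+1}=0$, while $T^d=\Ext^d_R(M_0,R)\otimes N$ has finite length, because $\Ext^d_R(M_0,R)$ and $N/\m N\cong\Ext^d_R(k,N)$ do. Lemma \ref{les} then gives $\Ext^{d+1}_{F_R}(M,N)=0$.
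\end{example}

\end{document}
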